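\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\nn}{\mathbf 1}
\newcommand{\cU}{\mathcal U}
\newcommand{\os}{{\overline\sigma}}

\begin{document}

\title{The range of validity of the method of brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The method of brackets is a heuristic procedure which evaluates a definite integral as a sum of series. We determine when it is correct for integrals of exponentials and powers of polynomials with real exponents. For generic parameters, it is correct exactly when the simplices attached to the convergent series fill the Newton polytope. We classify the exponents for which this holds for almost all coefficients, and we give a modified rule which holds for all positive coefficients.
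\end{abstract}

\maketitle

\section{Introduction.}

The method of brackets was introduced by I. Gonzalez and I. Schmidt \cite{GS} for Feynman integrals, as a development of negative dimensional integration \cite{HR}. I. Gonzalez and V. Moll \cite{GM} turned it into a short list of rules for definite integrals over $\RR_{>0}^d$ (see also \cite{GMS}). They present these rules as heuristic and leave their justification as an open problem.

Let $A=(a_1,\dots,a_N)$ be a real $d\times N$ matrix of rank $d$. Let $K$ be the cone generated by its columns and let $\Delta_A$ be the convex hull of the columns and the origin. For $x\in\RR_{>0}^N$ and $\Re\beta$ in the interior of $K$, consider
\begin{equation}\label{I}
I(\beta;x)=\int_{\RR_{>0}^d}t^{\beta-\nn}\exp\Big(-\sum_{j=1}^Nx_jt^{a_j}\Big)dt,\qquad \nn=(1,\dots,1).
\end{equation}
The formula $\Gamma(\nu)P^{-\nu}=\int_0^\infty\rho^{\nu-1}e^{-\rho P}d\rho$ reduces to this form every absolutely convergent integral $\int t^{\beta-\nn}e^{-P_0}\prod_iP_i^{-\nu_i}dt$ in which $\Re\nu_i>0$ and the $P_i$ have positive coefficients and real exponents. Euclidean Feynman integrals in parametric form are of this type.

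The method expands the exponential in \eqref{I} and replaces each divergent integral $\int_0^\infty t^{c-1}dt$ by a symbol $\langle c\rangle$. This gives
\[
\sum_{n\in\NN^N}\frac{(-x)^n}{n!}\prod_{i=1}^d\langle\beta_i+(An)_i\rangle .
\]
For each \emph{base} $\sigma$, that is, each set of $d$ independent columns, one solves $An=-\beta$ for the variables $n_i$, $i\in\sigma$, and writes down
\begin{equation}\label{S}
S_\sigma(\beta;x)=\frac1{|\det A_\sigma|}\sum_{n_j\in\NN,\ j\notin\sigma}\ x^n\prod_{j\notin\sigma}\frac{(-1)^{n_j}}{n_j!}\prod_{i\in\sigma}\Gamma(-n_i).
\end{equation}
The last rule of the method, which we call the \emph{summation rule}, says that $I$ is obtained by adding the series which converge in a common region and discarding the others. For $N=d$ there is a single term, and the rule is a case of the multidimensional Ramanujan Master Theorem \cite{RMT}. The problem concerns positive \emph{index} $m=N-d$.

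For integer matrices, the $S_\sigma$ are combinations of the $\Gamma$--series of \cite{GZK}. Near the toric limit attached to a regular triangulation, integrals of this kind are known to expand in the series of that triangulation; see S.-J. Matsubara-Heo \cite{MH}, R. Klausen \cite{Kl}, and K. Aleshkin and C.-C. M. Liu \cite{AL}. For a class of integer matrices, divergent $\Gamma$--series are realized in \cite{CFG} as asymptotic expansions of integrals over products of half--lines. Series with non-integer exponents were introduced in \cite{GG}. Multiple Mellin--Barnes integrals are summed by residues in \cite{ZT}, under a compatibility condition on the polar divisors, and the \emph{conic hull method} of \cite{ABFG} is a general algorithm for choosing the residues. In \cite{ABFP} that algorithm is compared with the method of brackets, and failures of the latter are found in logarithmic cases. In these works a suitable family of series is chosen combinatorially. The summation rule instead takes all the series which converge at a given point, and to our knowledge no criterion for its validity was known.

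In this paper we give such a criterion, for every real matrix $A$. Let $T(x)$ be the set of bases whose series converge near $x$ for generic $\beta$. We prove in Theorem \ref{main} that
\[
\sum_{\sigma\in T(x)}|\det A_\sigma|\le d!\operatorname{Vol}(\Delta_A),
\]
that the summation rule is correct when equality holds, and that it is incorrect for almost all $\beta$ when the inequality is strict. Theorem \ref{classification} identifies the matrices for which equality holds for almost all $x$. They include all matrices of index at most one. For every other matrix the rule fails on an open set, even in the absence of logarithmic terms. For instance, for small $\epsilon>0$ it assigns a negative value to
\[
\int_0^\infty\frac{\sqrt s\,ds}{\epsilon+s+2s^2+s^3}.
\]
Finally, Theorem \ref{final} gives a rule which is valid for all positive $x$. It also applies to exponentially convergent Mellin--Barnes integrals with Gamma factors in the denominator, and it proves the conic hull formula for them. We do not treat Mellin--Barnes integrals at the boundary of convergence, such as those which come from products of Bessel functions $J_\nu$.

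The paper is organized as follows. Section \ref{s2} describes $T(x)$. In Section \ref{s3} we write each term of \eqref{S} as an alternating sum of $2^m$ integrals, and we show that all these integrals but one cancel when the cones of the bases tile $K$. The use of functions on the chambers of an arrangement goes back to \cite{VG}, and the selection of residues by cones is that of the Jeffrey--Kirwan residue \cite{BV}. Our cancellation lemma does not require a regular triangulation, and the estimates which accompany it hold on the whole domain of convergence. Section \ref{s4} contains the criterion and the classification. Section \ref{s5} treats divergent series and the modified rule.

\section{Bracket series and their convergence.}\label{s2}

\subsection{Notations}
We assume $0\in\NN$. We write $u\cdot v=\sum u_jv_j$ and $\|u\|=\sum|u_j|$. Positive constants $c,C$ may change from line to line. We set
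\[
L=\ker A\subset\RR^N,\qquad \cU=\{\beta\in\CC^d:\Re\beta\in\operatorname{int}K\},
\]
and we always take $\beta\in\cU$.

For a base $\sigma$, let $\os$ be its complement, let $K_\sigma$ be the cone generated by the $a_i$, $i\in\sigma$, and let
\[
C_\sigma=\{u\in L:u_j\ge0\text{ for }j\in\os\}.
\]
A set of bases is a \emph{tiling} if the cones $K_\sigma$ have disjoint interiors and their union is $K$.

For $k\in\NN^\os$, let $n(\sigma,k)$ be the solution of $An=-\beta$ with $n_j=k_j$ for $j\in\os$. Then $n(\sigma,k)=n(\sigma,0)+u(\sigma,k)$, where $u(\sigma,k)\in C_\sigma$ does not depend on $\beta$ and has norm comparable to $\|k\|$. The corresponding term of $S_\sigma$ is denoted by $s_{\sigma,k}$.

Put $\delta(z)=\min(1,\operatorname{dist}(z,\NN))$ for $z\in\CC$. We use three conditions on $\beta$, each required for all $\sigma$, all $i\in\sigma$ and all $k\in\NN^\os$:
\begin{itemize}
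\item $\beta$ is \emph{nonresonant} if $n_i(\sigma,k)\notin\NN$, so that all terms are defined;
\item $\beta$ is \emph{Diophantine} if $\delta(\Re n_i(\sigma,k))\ge c(1+\|k\|)^{-m-1}$ for some $c>0$;
\item $\beta\in\cU'$ if $\Im n_i(\sigma,k)=-\Im(A_\sigma^{-1}\beta)_i\neq0$.
\end{itemize}
The second condition depends only on $\Re\beta$. By the Borel--Cantelli lemma it holds for almost all values of $\Re\beta$.

\subsection{Convergent bases}
For $u\in\RR^N$ set
\[
h_x(u)=\sum_{j=1}^Nu_j\Big(\log\frac{|u_j|}{x_j}-1\Big),\qquad 0\log0=0 .
\]
This function is continuous and odd. It satisfies
\begin{equation}\label{scaling}
h_x(\rho u)=\rho\,h_x(u)+(\nn\cdot u)\,\rho\log\rho\qquad(\rho>0),
\end{equation}
and a bounded change of $u$ changes it by $O(\log(2+\|u\|))$.

For $z$ with real part $r$ and bounded imaginary part, Stirling's formula and the reflection formula give
\begin{equation}\label{stirling}
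\log|\Gamma(-z)|=-r\log|r|+r-\log\delta(z)+O(\log(2+|r|)).
\end{equation}
Hence, locally uniformly in $\beta$ and $x$,
\begin{equation}\label{size}
\log|s_{\sigma,k}|=-h_x(u(\sigma,k))-\sum_{i\in\sigma}\log\delta(n_i(\sigma,k))+O(\log(2+\|k\|)).
\end{equation}

\begin{definition}
We denote by $T(x)$ the set of bases $\sigma$ such that every nonzero $u\in C_\sigma$ satisfies either $\nn\cdot u>0$, or $\nn\cdot u=0$ and $h_x(u)>0$.
\end{definition}

The next lemma is Horn's classical description of the domain of convergence (see \cite{PST}), in the form that we need.

\begin{lemma}\label{horn}
Let $\beta$ be nonresonant.
\begin{enumerate}
\item If $S_\sigma$ converges absolutely in a neighborhood of $x$, then $\sigma\in T(x)$.
\item If $\sigma\in T(x)$, then $h_x(u)\ge c\|u\|-C$ on $C_\sigma$. If moreover $\beta$ is Diophantine or belongs to $\cU'$, then $S_\sigma$ converges absolutely near $x$. The convergence is locally uniform in $\beta\in\cU'$.
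\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\sigma\notin T(x)$. After an arbitrarily small change of $x$, there is $u\in C_\sigma$ with $\nn\cdot u<0$, or with $\nn\cdot u=0$ and $h_x(u)<0$. Take $k$ at bounded distance from $(\rho u_j)_{j\in\os}$ and let $\rho\to\infty$. By \eqref{scaling} and \eqref{size}, $|s_{\sigma,k}|\to\infty$. This proves (1).

Let $\sigma\in T(x)$ and consider the unit vectors of $C_\sigma$. On a neighborhood of those with $\nn\cdot u=0$, the function $h_x$ has a positive lower bound. Outside this neighborhood, $\nn\cdot u$ has a positive lower bound. The inequality in (2) follows from \eqref{scaling}, and the convergence follows from \eqref{size}.
\end{proof}

The set of $x$ with $\sigma\in T(x)$ is open, convex in the coordinates $\log x_j$, and invariant under $x\mapsto\lambda x$ for $\lambda>0$.

A facet of $\Delta_A$ which does not contain the origin has an equation $\ell=1$, where $\ell$ is a linear form with $\ell(a_j)\le1$ for all $j$. We call it the \emph{outer facet} $\ell$, and we denote the cone over it by $K_\ell$. These cones have disjoint interiors and cover $K$.

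\begin{lemma}\label{packing}
Each $\sigma\in T(x)$ is contained in an outer facet, and the cones $K_\sigma$, $\sigma\in T(x)$, have disjoint interiors. Consequently
\begin{equation}\label{volume}
\sum_{\sigma\in T(x)}|\det A_\sigma|\le d!\operatorname{Vol}(\Delta_A),
\end{equation}
with equality if and only if $T(x)$ is a tiling.
\end{lemma}

\begin{proof}
Let $\ell_\sigma$ be the linear form equal to $1$ on the columns of $\sigma$. For $u\in L$,
\begin{equation}\label{degree}
\nn\cdot u=\sum_{j\in\os}u_j\,(1-\ell_\sigma(a_j)).
\end{equation}
This is nonnegative on $C_\sigma$ only if $\ell_\sigma(a_j)\le1$ for all $j$, which proves the first claim.

Suppose that the cones of two different bases $\sigma,\tau$ have a common interior point. Write it as $Ap=Ap'$, with $p,p'\ge0$ of supports $\sigma$ and $\tau$. Then $u=p'-p$ is nonzero, $u\in C_\sigma$ and $-u\in C_\tau$. Since $\nn\cdot u$ and $h_x(u)$ are odd, $\sigma$ and $\tau$ cannot both belong to $T(x)$.

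Finally, for $\sigma\in T(x)$ the set $K_\sigma\cap\Delta_A$ is a closed simplex of volume $|\det A_\sigma|/d!$.
\end{proof}

\subsection{Regular triangulations}\label{regular}
We call $w\in\RR^N$ a \emph{weight} if $w\cdot u\neq0$ on the edges of all the cones $C_\sigma$, and $w\cdot u>0$ for all nonzero $u\in L\cap\RR_{\ge0}^N$. We set
\[
T_w=\{\sigma: w\cdot u>0\text{ for all nonzero }u\in C_\sigma\}.
\]
This is the regular triangulation defined by $w$, and it is a tiling. Indeed, the interiors are disjoint by the argument just given. For generic $b\in K$, the minimum of $w\cdot p$ on $\{p\ge0:Ap=b\}$ is attained at a vertex whose support is a base $\sigma$. Every $u\in C_\sigma$ is a feasible direction at this vertex, so $\sigma\in T_w$ and $b\in K_\sigma$.

\section{Mellin--Barnes integrals and a cancellation lemma.}\label{s3}

\subsection{Integrals over vertical contours}
With a view to Section \ref{s5}, we allow an entire factor
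\[
E(n)=\prod_{l=1}^q\frac1{\Gamma(c_l+\mu_l\cdot n)},\qquad c_l\in\CC,\ \mu_l\in\RR^N,
\]
and we put $D=\nn+\mu_1+\dots+\mu_q$. When $q>0$, the term $s_{\sigma,k}$ of $S_\sigma$ is understood to be multiplied by $E(n(\sigma,k))$.

\begin{assumption}\label{assume}
For every nonzero $v\in L$ we have $\sum_l|\mu_l\cdot v|<\|v\|$.
\end{assumption}

This condition is automatic for $q=0$. Let $V=\{r\in\RR^N:Ar=-\Re\beta\}$. For $r\in V$ with no coordinate in $\NN$, define
\[
J(r)=\frac1{(2\pi)^m}\int_{Av=-\Im\beta}E(r+iv)\,x^{r+iv}\prod_{j=1}^N\Gamma(-r_j-iv_j)\,dv .
\]
Here $dv=|\det A_\sigma|^{-1}\prod_{j\in\os}dv_j$, a measure which does not depend on the base $\sigma$.

\begin{lemma}\label{bounds}
The integrand of $J(r)$ decays exponentially in $v$, locally uniformly in $r$. Suppose that $\delta(r_j)\ge\eta$ for all $j$.
\begin{enumerate}
\item If $q=0$, then $|J(r)|\le C_\epsilon\,\eta^{-N}\exp(-h_x(r)+\epsilon\|r\|)$ for every $\epsilon>0$.
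\item For any $q$ and any $R\ge\max(2,\|r\|)$, we have $|J(r)|\le\eta^{-N}C^RR^{-D\cdot r}x^r$, with $C$ independent of $x$, $r$ and $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $s$ and $y$ one has
\[
\Big|\frac{\Gamma(s+iy)}{\Gamma(s)}\Big|^2=\prod_{l\ge0}\Big(1+\frac{y^2}{(s+l)^2}\Big)^{-1}.
\]
The right side does not decrease when $s$ is replaced by $|s|+1$. Rotating the half--line in Euler's integral for $\Gamma(|s|+1+iy)$ through an angle $\pm\theta$, with $0<\theta<\pi/2$, we obtain
\begin{equation}\label{rotate}
|\Gamma(s+iy)|\le|\Gamma(s)|\,e^{-\theta|y|}(\cos\theta)^{-|s|-1}.
\end{equation}
Together with \eqref{stirling}, and with $\theta$ small, this proves (1).

For $z=s+iy$, Stirling's formula and the reflection formula also give
\begin{align*}
-\log|\Gamma(z)|&\le-s\log|z|+|y|\,|\arg z|+s+C\log(2+|z|)\\
&\le-s\log|s|+(\tfrac\pi2+\epsilon)|y|+C_\epsilon(1+|s|).
\end{align*}
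We apply this to the factors of $E$, and \eqref{rotate} to the other factors. By Assumption \ref{assume}, the product decays exponentially in $v$ when $\epsilon$ and $\pi/2-\theta$ are small. Since $s\log|s|=s\log R+O(R)$ for $s=O(R)$, we get (2).
\end{proof}

For $y\in\RR\setminus\NN$, let $\kappa(y)$ be the number of elements of $\NN$ smaller than $y$. For $\kappa\in\NN^N$, the \emph{cell} $\{r\in V:\kappa(r_j)=\kappa_j\text{ for all }j\}$ is convex. If it is not empty, then $J$ is constant on it by Cauchy's theorem, and we denote this value by $J_\kappa$. The cell $\kappa=0$ is given by $r_j<0$ for all $j$, and it is not empty because $\beta\in\cU$. We set
\[
M(\beta;x)=J_0 .
\]

\begin{lemma}\label{MB}
If $q=0$, then $I(\beta;x)$ converges absolutely and equals $M(\beta;x)$.
\end{lemma}

\begin{proof}
Choose $n$ with $An=-\beta$ and all $\Re n_j<0$. The function $\Phi(z)=\prod_j\exp(-n_jz_j-x_je^{z_j})$ is a Schwartz function on $\RR^N$. Its Fourier transform is $\widehat\Phi(v)=x^{n+iv}\prod_j\Gamma(-n_j-iv_j)$. With $t=e^y$, Fourier inversion gives
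\[
I(\beta;x)=\int_{\RR^d}\Phi({}^t\!Ay)\,dy=(2\pi)^{-m}\int_L\widehat\Phi(v)\,dv=J_0 .\qedhere
\]
\end{proof}

\subsection{Residues and cancellation}
In this subsection $\beta$ is Diophantine. To a triple $(\sigma,k,e)$, with $k\in\NN^\os$ and $e\in\{0,1\}^\os$, we attach the vector $\kappa(\sigma,k,e)\in\NN^N$ with coordinates
\[
k_j+e_j\quad(j\in\os),\qquad \kappa(\Re n_i(\sigma,k))\quad(i\in\sigma).
\]
Put $\eta_k=c_1(1+\|k\|)^{-m-1}$. If $c_1$ is small enough, then $\delta(r_i)\ge\eta_k$ for $i\in\sigma$ on the whole cube
\[
Q=\{r\in V:|r_j-k_j|\le\eta_k\text{ for }j\in\os\}.
\]
Let $r(\sigma,k,e)$ be the corner of $Q$ with $r_j=k_j+(2e_j-1)\eta_k$ for $j\in\os$. It lies in the cell $\kappa(\sigma,k,e)$, and all its coordinates satisfy $\delta(r_j)\ge\eta_k$.

\begin{lemma}\label{residue}
We have $s_{\sigma,k}=\sum_{e}(-1)^{\|e\|}J_{\kappa(\sigma,k,e)}$.
\end{lemma}

\begin{proof}
Use the $n_j$, $j\in\os$, as coordinates on $\{An=-\beta\}$. The factors $\Gamma(-n_i)$, $i\in\sigma$, are holomorphic for $\Re n\in Q$. For a function $F$ of one variable, holomorphic on the strip and such that $\Gamma(-z)F(z)$ decays there,
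\[
\frac1{2\pi i}\Big(\int_{\Re z=k-\eta}-\int_{\Re z=k+\eta}\Big)\Gamma(-z)F(z)\,dz=\frac{(-1)^k}{k!}F(k).
\]
Apply this to each of the $m$ coordinates in turn.
\end{proof}

\begin{lemma}\label{cancel}
Let $T$ be a tiling and let $\kappa\in\NN^N$. There are at most $2^m|T|$ triples with $\sigma\in T$ and $\kappa(\sigma,k,e)=\kappa$. The sum of their signs $(-1)^{\|e\|}$ is $1$ if $\kappa=0$, and $0$ otherwise.
\end{lemma}

\begin{proof}
The vector $k$ is determined by $\sigma$, $e$ and $\kappa$, which gives the first claim. Write $[P]$ for the truth value of a statement $P$. For $y\in\RR\setminus\NN$,
\[
[\kappa(y)=\kappa_i]=\sum_{e_i\in\{0,1\},\ e_i\le\kappa_i}(-1)^{e_i}\,[y<\kappa_i-e_i].
\]
Using this for each $i\in\sigma$, we find that the sum of the signs is
\[
\sum_{e\in\{0,1\}^N,\ e\le\kappa}(-1)^{\|e\|}\,\nu(\kappa-e),
\]
where, for $p\in\NN^N$,
\[
\nu(p)=\#\{\sigma\in T:\Re n_i(\sigma,p_\os)<p_i\text{ for all }i\in\sigma\}.
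\]
The vector $p-\Re n(\sigma,p_\os)$ is supported on $\sigma$, and $A$ maps it to $\Re\beta+Ap$. Its entries are therefore the coordinates of $\Re\beta+Ap$ in the base $\sigma$. None of them vanishes, because $\beta$ is Diophantine. Thus the point $\Re\beta+Ap\in K$ lies on the boundary of no $K_\sigma$, and $\nu(p)$ counts the cones of $T$ which contain it. Hence $\nu(p)=1$ for all $p$, and the sum is $\prod_j(1-[\kappa_j\ge1])$.
\end{proof}

\section{Validity of the summation rule.}\label{s4}

Throughout this section $q=0$. By Lemma \ref{horn}, for almost all $\beta$ the summation rule is the assertion
\begin{equation}\label{rule}
I(\beta;x')=\sum_{\sigma\in T(x)}S_\sigma(\beta;x')\qquad\text{for $x'$ near $x$.}
\end{equation}

\begin{theorem}\label{main}
Let $A$ be a real $d\times N$ matrix of rank $d$ and let $x\in\RR_{>0}^N$.
\begin{enumerate}
\item Suppose that equality holds in \eqref{volume}. Then \eqref{rule} holds for every nonresonant $\beta\in\cU$ for which its series converge absolutely near $x$. This includes all Diophantine $\beta$ and all $\beta\in\cU'$.
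\item Suppose that the inequality \eqref{volume} is strict. Then, for almost every $\beta\in\cU$, the two sides of \eqref{rule} differ at almost every $x'$ near $x$. If $A$ is rational, the same is true for almost every real $\beta\in\cU$.
\end{enumerate}
\end{theorem}

The two parts are proved in the next two subsections.

\subsection{The case of equality}
Here $T=T(x)$ is a tiling. For $x'$ near $x$ we have $T(x')\supset T$, and so $T(x')=T$ by Lemma \ref{packing}. It is therefore enough to prove the identity at $x$.

Assume first that $\beta$ is Diophantine. Apply Lemma \ref{bounds}(1) at the point $r(\sigma,k,e)$, which is at bounded distance from $u(\sigma,k)$. With $\epsilon$ small, Lemma \ref{horn}(2) gives
\[
|J_{\kappa(\sigma,k,e)}|\le Ce^{-c\|k\|}\qquad(\sigma\in T).
\]
Hence the series
\[
\sum_{\sigma\in T}\sum_k\sum_e(-1)^{\|e\|}J_{\kappa(\sigma,k,e)}
\]
converges absolutely. If we sum first over $e$, we get $\sum_{\sigma\in T}S_\sigma$ by Lemma \ref{residue}. If we group the terms by the value of $\kappa$, we get $J_0=I$ by Lemmas \ref{cancel} and \ref{MB}.

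Both sides of the identity are continuous on $\cU'$, and Diophantine parameters are dense there. So the identity holds on $\cU'$.

Finally, let $\beta$ be as in the statement. Choose $\gamma\in\RR^d$ with nonzero coordinates in every base. For small $\epsilon>0$ we have $\beta+i\epsilon\gamma\in\cU'$. In passing from $\beta$ to $\beta+i\epsilon\gamma$, each number $\delta(n_i(\sigma,k))$ keeps at least half of its value. By \eqref{size},
\[
|s_{\sigma,k}(\beta+i\epsilon\gamma)|\le C(2+\|k\|)^C|s_{\sigma,k}(\beta)|.
\]
The right side is summable, because $S_\sigma$ still converges absolutely when the $x_j$, $j\in\os$, are slightly increased. We let $\epsilon\to0$ by dominated convergence. This proves (1).

\begin{remark}
In the case of equality, $I(\beta;x)=\lim_{\epsilon\to0^+}\sum_{\sigma\in T(x)}S_\sigma(\beta+i\epsilon\gamma;x)$ for every $\beta\in\cU$. This covers the resonant parameters, where logarithms may appear.
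\end{remark}

\subsection{The case of strict inequality}
Now $T=T(x)$ does not cover $K$. Let $X$ be the set of $x'$ with $T\subset T(x')$. It is open, connected and invariant under scaling. The difference
\[
G(\beta;x')=I(\beta;x')-\sum_{\sigma\in T}S_\sigma(\beta;x')
\]
is holomorphic in $\beta\in\cU'$ and real analytic in $x'\in X$. Let $U$ be one of the finitely many components of $\cU'$. It is enough to show that $G$ does not vanish identically on $U\times X$. This also gives the statement for rational $A$. In that case the vectors $u(\sigma,k)$ have bounded denominators, so by \eqref{size} the function $G$ is holomorphic in $\beta\in\cU$ outside a locally finite union of complex hyperplanes.

Suppose then that $G=0$ on $U\times X$. Choose an outer facet $\ell$ such that $K_\ell$ is not covered by the cones of $T_\ell=\{\sigma\in T:\ell_\sigma=\ell\}$. Let $I^\ell$ and $S^\ell_\sigma$ be the integral and the series of the submatrix of columns lying on this facet. Let $U_\ell$ be the nonempty open cone of those $\beta\in U$ with $\Re\beta\in\operatorname{int}K_\ell$.

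\emph{Reduction to the facet.} Fix $\beta\in U_\ell$. A scaling of the variables $t_i$ gives
\[
\lambda^{\ell(\beta)}I(\beta;\lambda x)=\int t^{\beta-\nn}\exp\Big(-\sum_j\lambda^{1-\ell(a_j)}x_jt^{a_j}\Big)dt,
\]
which tends to $I^\ell(\beta;x)$ as $\lambda\to0$. Replacing $x$ by $\lambda x$ multiplies $s_{\sigma,k}$ by $\lambda$ to the power
\[
-\ell_\sigma(\beta)+\sum_{j\in\os}k_j(1-\ell_\sigma(a_j)).
\]
Moreover $\Re\ell(\beta)>\Re\ell'(\beta)$ for every other outer facet $\ell'$. Hence $\lambda^{\ell(\beta)}S_\sigma(\beta;\lambda x)$ tends to $S^\ell_\sigma(\beta;x)$ if $\sigma\in T_\ell$, and to $0$ if $\sigma\in T\setminus T_\ell$. We obtain
\begin{equation}\label{facet}
I^\ell(\beta;x)=\sum_{\sigma\in T_\ell}S^\ell_\sigma(\beta;x)\qquad(\beta\in U_\ell).
\end{equation}

\emph{The pole at $\beta=0$.} Replace $\beta$ by $\epsilon\beta$, multiply by $\epsilon^d$, and let $\epsilon\to0^+$. The substitution $t=e^{y/\epsilon}$ and dominated convergence show that the left side of \eqref{facet} tends to
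\[
\Lambda(\beta)=\int_{\{y\,:\,b\cdot y\le0\text{ for all }b\in K_\ell\}}e^{\beta\cdot y}dy,
\]
which does not depend on $x$.

On the right side we have $\delta(n_i)\ge c\epsilon$ for $i\in\sigma$, so \eqref{size} allows us to take the limit term by term. A term has a nonzero limit only if all its $d$ Gamma factors approach poles, which requires $u(\sigma,k)\ge0$. Relations among the columns of the facet satisfy $\nn\cdot u=0$, so this forces $k=0$. Therefore
\[
\Lambda(\beta)=\sum_{\sigma\in T_\ell}\Lambda_\sigma(\beta),\qquad
\Lambda_\sigma(\beta)=\frac1{|\det A_\sigma|\prod_{i\in\sigma}(A_\sigma^{-1}\beta)_i}.
\]

Let $T'$ be a regular triangulation of the submatrix, with weight $w$. For small $\rho>0$, its bases are convergent at the point $(\rho^{w_j})_j$. By part (1), the identity \eqref{facet} holds at this point with $T'$ in place of $T_\ell$. The same limit then gives an identity of rational functions
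\begin{equation}\label{rational}
\sum_{\sigma\in T_\ell}\Lambda_\sigma=\sum_{\sigma\in T'}\Lambda_\sigma .
\end{equation}

\emph{Recovering the cones.} Choose $b\in K_\ell$ with $\ell(b)=1$, outside the cones of $T_\ell$, and with nonzero coordinates in every base. Give $\ker\ell$ the measure whose product with $d\ell$ is Lebesgue measure. If $\sigma$ lies in the facet and $b_1,\dots,b_d$ are the coordinates of $b$ in this base, then
\[
\int_{\ker\ell}\Lambda_\sigma(b+iv)\,dv=\int_{y_1+\dots+y_d=0}\frac{dy_1\cdots dy_{d-1}}{(b_1+iy_1)\cdots(b_d+iy_d)}.
\]
This integral converges absolutely by Young's inequality. Now
\[
\frac1{2\pi}\int_\RR\frac{dy}{(z+iy)(z'-iy)}
\]
equals $1/(z+z')$ if $\Re z,\Re z'>0$, and vanishes if $\Re z$ and $\Re z'$ have opposite signs. Since $b_1+\dots+b_d=1$, the integral of $\Lambda_\sigma$ is $(2\pi)^{d-1}$ if $b\in K_\sigma$, and $0$ otherwise. Integrating \eqref{rational} we get $0=(2\pi)^{d-1}$. This contradiction completes the proof of Theorem \ref{main}.

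\subsection{The matrices for which the rule almost always holds}
For an outer facet $\ell$, let $L_\ell$ be the space of linear relations among the columns lying on it. Divide the coordinate functions $u_j$ which are nonzero on $L_\ell$ into classes of proportional functions. Following the terminology of \cite{SVdB}, we call the facet \emph{quasi-symmetric} if each class has sum zero. This is automatic when $\dim L_\ell\le1$, because $\nn\cdot u=0$ on $L_\ell$. For integer matrices, quasi-symmetry is known to make the discriminant a hyperplane arrangement in logarithmic coordinates \cite{Ki}, and the first half of the next theorem reflects this.

\begin{theorem}\label{classification}
If every outer facet is quasi-symmetric, then equality holds in \eqref{volume} for all $x$ outside finitely many hypersurfaces $x^u=\mathrm{const}$. Otherwise the inequality is strict on a nonempty open set.
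\end{theorem}

\begin{proof}
Let $\sigma$ be a base in the outer facet $\ell$. By \eqref{degree}, $\sigma\in T(x)$ if and only if $h_x>0$ on $(C_\sigma\cap L_\ell)\setminus\{0\}$. We may therefore treat each facet separately, and assume that all the columns lie on $\ell$.

Suppose that the facet is quasi-symmetric. A class of functions $u_j=\alpha_j\varphi(u)$ with $\sum\alpha_j=0$ contributes $\varphi(u)\sum\alpha_j\log(|\alpha_j|/x_j)$ to $h_x(u)$. So $h_x$ is linear on $L$, say $h_x(u)=w\cdot u$. Outside finitely many hypersurfaces of the stated form, $w$ is a weight. Then $T(x)=T_w$ is a tiling.

Suppose now that the facet is not quasi-symmetric. Consider the flats $F$ of the family of linear forms $u_1,\dots,u_N$ on $L$, and put $\varphi_F=\sum_{j\in F}u_j$. The flat of all indices has $\varphi_F=0$. If $F$ has corank at least two, it is covered by flats $F_1,\dots,F_s$ with $s\ge2$, and the sets $F_i\setminus F$ partition its complement. Hence $(s-1)\varphi_F=\sum_i\varphi_{F_i}$. By hypothesis some flat of rank one has $\varphi_F\ne0$. So some flat $F$ of corank one has $\varphi_F\neq0$. Its complement $Z$ is the support of a nonzero vector $u\in L$ of minimal support.

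The projection of $L$ to $\RR^F$ is the space of relations among the columns of $F$ modulo the span $W$ of the columns of $Z$. It is spanned by its vectors of minimal support. So there is $u'\in L$ whose projection has minimal support and for which $\varphi_F(u')>0$. Remove from this support an index $j_0$ with $u'_{j_0}>0$. The remaining columns are independent modulo $W$, and we extend them to a set $\sigma'\subset F$ which gives a basis of $\RR^d/W$.

Put $Y=Z\cup\sigma'$, and let $K_Y$ be the cone of its columns. Then $u'_j\ge0$ for $j\notin Y$, and the bases contained in $Y$ are the sets $Y\setminus\{j\}$, $j\in Z$. Choose
\[
x_j=|u_j|\ \ (j\in Z),\qquad x_j=1\ \ (j\in\sigma'),\qquad x_j=\epsilon\ \ (j\notin Y),
\]
so that $h_x(u)=0$. We claim that, for small $\epsilon$, the function $h_x$ takes a negative value on $C_\tau$ whenever the interiors of $K_\tau$ and $K_Y$ meet.

If $\tau\not\subset Y$, write a common interior point as $Ap=Ap'$, where $p\ge0$ is supported in $Y$ and $p'\ge0$ has support $\tau$. Then $p-p'\in C_\tau$, and the sum of its coordinates outside $Y$ is negative. Hence $h_x(p-p')\to-\infty$ as $\epsilon\to0$.

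If $\tau=Y\setminus\{j\}$, choose the sign so that $\pm u_j>0$. For fixed $\epsilon$ and small $\eta>0$ we have $\pm u+\eta u'\in C_\tau$, and
\[
h_x(\pm u+\eta u')=\varphi_F(u')\,\eta\log\eta+O(\eta)<0 .
\]
This proves the claim. These finitely many strict inequalities persist at all $x'$ near $x$, and there no cone of $T(x')$ meets the interior of $K_Y$.
\end{proof}

\begin{example}
Take the columns $a_j=(1,j)$, $j=0,\dots,3$, with $\beta=(1,3/2)$ and $x=(\epsilon,1,2,1)$. Then $\beta$ is nonresonant, and
\[
I(\beta;x)=\int_0^\infty\frac{\sqrt s\,ds}{\epsilon+s+2s^2+s^3}\longrightarrow\frac\pi2\qquad(\epsilon\to0).
\]
The preceding proof applies with $u=(0,1,-2,1)$ and $u'=(1,-2,1,0)$. It shows that, for small $\epsilon$, five of the six series have unbounded terms in a neighborhood of $x$. The remaining one converges, and the summation rule gives the value
\[
S_{\{0,1\}}=\sum_{k,l\ge0}\frac{(-2)^k(-1)^l}{k!\,l!}\,\Gamma(-\tfrac12-k-2l)\,\Gamma(\tfrac32+2k+3l)\,\epsilon^{\frac12+k+2l},
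\]
which is $-\pi\sqrt\epsilon\,(1+O(\epsilon))$.
\end{example}

\section{Divergent series and a modified rule.}\label{s5}

We return to an arbitrary factor $E$ satisfying Assumption \ref{assume}. The function $M(\beta;x)$ is then a general exponentially convergent Mellin--Barnes integral with real slopes, taken over a vertical contour on which the arguments in the numerator have positive real part. In this section $\beta$ is Diophantine.

\subsection{Gevrey estimates}
For a weight $w$, let $g(w)$ be the smallest $g\ge0$ such that
\[
-D\cdot u\le g\,w\cdot u\qquad\text{for all }\sigma\in T_w,\ u\in C_\sigma .
\]
We write $xt^w=(x_jt^{w_j})_j$ for $t>0$. The next result shows that the series of $T_w$ form an asymptotic expansion of the integral, including those which the summation rule discards.

\begin{theorem}\label{gevrey}
For every weight $w$ and every $x\in\RR_{>0}^N$ there are $C$ and $R_0$ such that, for $R\ge R_0$ and $0<t\le1$,
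\[
\Big|M(\beta;xt^w)-\sum_{\sigma\in T_w}\ \sum_{k\,:\,w\cdot\Re n(\sigma,k)<R}s_{\sigma,k}(xt^w)\Big|\le C^RR^{g(w)R}\,t^{R-1}.
\]
\end{theorem}

\begin{proof}
Call a triple $(\sigma,k,e)$ with $\sigma\in T_w$ \emph{low} if $w\cdot\Re n(\sigma,k)<R$, and \emph{high} otherwise. Since $w\cdot u\ge c\|u\|$ on $C_\sigma$, low triples satisfy $\|k\|\le CR$, and there are $O(R^m)$ of them. Take $R_0$ so large that all triples with $k=0$ are low.

By Lemma \ref{residue}, the difference to be estimated is a finite sum $\sum\alpha_\kappa J_\kappa$ with $O(R^m)$ terms. By Lemma \ref{cancel}, $\alpha_\kappa$ is the sum of the signs of the high triples attached to $\kappa$. So $\alpha_\kappa$ is bounded, and it vanishes unless $\kappa$ comes both from a low triple $(\sigma,k,e)$ and from a high triple $(\sigma',k',e')$. In that case $\|k'\|\le\|\kappa\|\le CR$.

The points $r(\sigma,k,e)$ and $r(\sigma',k',e')$ lie in the same cell. If $c_1$ was chosen small enough, the value of $w$ is at most $R+1$ at the first and at least $R-1$ at the second. The segment between them therefore contains a point $r$ with $|w\cdot r-R|\le1$. This point also satisfies
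\[
\|r\|\le CR,\qquad \delta(r_j)\ge cR^{-m-1},\qquad -D\cdot r\le g(w)\,w\cdot r+C,
\]
because these conditions hold at both ends and define a convex subset of the cell. Lemma \ref{bounds}(2), applied at $r$, gives $|J_\kappa|\le C^RR^{g(w)R}t^{R-1}$.
\end{proof}

\subsection{Summation for all positive coefficients}
Weights with $g(w)=0$ always exist. Indeed, Assumption \ref{assume} gives $D\cdot u>0$ for all nonzero $u\in L\cap\RR_{\ge0}^N$, so a generic $w$ close to $D$ is a weight. If $D$ is negative on an edge of $C_\sigma$, then so is $w$, and $\sigma\notin T_w$.

Note also that $\sigma\in T_w$ if and only if the form $w|_L$ lies in the interior of the cone generated by the forms $u_j$, $j\in\os$. Thus the first part of our last theorem is the formula prescribed by the conic hull method \cite{ABFG}. The second part applies Mittag-Leffler summation \cite{Ha} to it. For $q=0$ it computes $I(\beta;x)$ at every positive $x$, including the open sets where the summation rule fails.

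\begin{theorem}\label{final}
Suppose that Assumption \ref{assume} holds, that $\beta\in\cU$ is Diophantine, and that $w$ is a weight with $g(w)=0$. Let $x\in\RR_{>0}^N$.
\begin{enumerate}
\item If the series $S_\sigma$, $\sigma\in T_w$, converge absolutely at $x$, then their sum is $M(\beta;x)$.
\item In all cases,
\[
M(\beta;x)=\lim_{\epsilon\to0^+}\ \sum_{\sigma\in T_w}\ \sum_{k\in\NN^\os}\frac{s_{\sigma,k}(x)}{\Gamma(1+\epsilon\,w\cdot n(\sigma,k))},
\]
and the series on the right converge absolutely for all small $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $s_{\sigma,k}(xt^w)=t^{w\cdot n(\sigma,0)}t^{w\cdot u(\sigma,k)}s_{\sigma,k}(x)$, with $w\cdot u(\sigma,k)\ge0$. Under the hypothesis of (1), the sum $\sum_\sigma S_\sigma(\beta;xt^w)$ is therefore continuous for $0<t\le1$ and analytic for $0<t<1$. The function $M(\beta;xt^w)$ is analytic for $t>0$. The two agree for small $t$, as we see by letting $R\to\infty$ in Theorem \ref{gevrey}. Hence they agree at $t=1$.

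For (2), multiply $E(n)$ by $1/\Gamma(1+\epsilon w\cdot n)$, and let $M_\epsilon$ be the resulting integral. Assumption \ref{assume} still holds for small $\epsilon$. The vector $D$ becomes $D+\epsilon w$, and $(D+\epsilon w)\cdot u\ge c\epsilon\|u\|$ on the cones $C_\sigma$, $\sigma\in T_w$. By Lemmas \ref{residue} and \ref{bounds}(2), the new terms are bounded by $C^{1+\|k\|}(2+\|k\|)^{-c\epsilon\|k\|}$. So the new series converge absolutely at $x$, and by (1) their sum is $M_\epsilon(\beta;x)$.

On a fixed contour of the cell $\kappa=0$, the new factor tends to $1$ and is bounded by $Ce^{C\epsilon\|v\|}$. Since the original integrand decays exponentially, $M_\epsilon(\beta;x)\to M(\beta;x)$ by dominated convergence.
\end{proof}

\end{document}
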